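\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{T}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Rem}{Remark}
\newcommand{\bpr}{\noindent{\bf Proof.}\ }
\newcommand{\epr}{\hspace*{\fill}\rule{3mm}{3mm}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}

\title{A converse of the Carl inequality and the negative spectrum of Schr\"odinger type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A:L_p\to L_q$ be an arbitrary bounded operator, $1<p\le2\le q<\infty$, $p<q$. We estimate its metric entropy from both sides by the singular numbers of the weighted operators $V_2AV_1$ acting in $L_2$. It follows that the entropy numbers of $A$ and the suprema of these singular numbers have the same order for every regular rate of decay with exponent above $\frac1p-\frac1q$. This threshold is sharp. We apply the result to Schr\"odinger type operators. Above the threshold, the entropy method of Edmunds and Triebel always gives the exact order of the largest number of bound states that a potential of given $L_r$-norm can produce. In particular we find this order for block-radial potentials.
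\end{abstract}

\section{Introduction}

Entropy numbers enter spectral theory through two facts. They dominate the eigenvalues of a compact operator, as B.~Carl discovered \cite{Carl,CT}, and the Birman--Schwinger principle turns such eigenvalues into bound states. D.~E.~Edmunds and H.~Triebel \cite{ET} built a general method on these facts, cf.\ also \cite{HT}. One factors an operator $V_2AV_1$ through a Sobolev embedding, treats the coefficients $V_1,V_2$ by H\"older's inequality, and estimates the entropy numbers of the embedding. The method yields upper estimates only. Even if the order of the entropy numbers is known exactly, it leaves open whether the resulting spectral estimate is the right one.

A typical instance is the work of A.~Dota and L.~Skrzypczak \cite{DS}. Let $\R^d=\R^{\gamma_1}\times\dots\times\R^{\gamma_m}$, $2\le\gamma_1\le\dots\le\gamma_m$, and let $n_\gamma$ be the number of blocks of dimension $\gamma_1$. They determined the order of the entropy numbers of Sobolev embeddings of block-radial functions. Then they considered the number $N_\gamma(\beta V)$ of block-radial bound states of $(\Id-\Delta)^{s/2}-\beta V$, where $V\in L_r$ is block-radial and $s>d/r$. Under a positivity assumption on $V$ they obtained
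\begin{equation}\label{gap}
c\,\beta^{m/s}\ \le\ N_\gamma(\beta V)\ \le\ C\,\beta^{r/\gamma_1}(\log\beta)^{(n_\gamma-1)(\gamma_1-1)/\gamma_1},
\end{equation}
and they pointed out that the two sides never match.

Passages from spectral data back to entropy have been available in special situations. Between Hilbert spaces the entropy is determined by the singular numbers, cf.\ B.~S.~Mityagin \cite{Mit} and Y.~Gordon, H.~K\"onig and C.~Sch\"utt \cite{GKS}. For a Hilbert ball in $L_q$, $q>2$, the spectral estimates of R.~Takhanov \cite{Tak} need additional information about eigenfunctions. V.~Milman and G.~Pisier \cite{MP} related entropy to finite dimensional volumes, cf.\ also \cite[Chapter 9]{Pis} and \cite{PT2}. Their theory is the closest to ours on the geometric side. It concerns rates faster than $k^{-1/2}$, so it does not cover $H^1_2\hookrightarrow L_q$ on a bounded domain of dimension $d\ge3$. Comparisons of $s$-numbers valid in all Banach spaces lose a power of the index, cf.\ M.~Ullrich \cite{Ul}. On the spectral side, the Cwikel--Lieb--Rozenblum inequality for a Markov generator is equivalent to a Sobolev inequality, cf.\ \cite{LS,FLS}. That equivalence rests on positivity and concerns the critical exponent, where compactness is typically lost.

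Our aim is to show that the entropy method is exact, with no assumption on the structure of the operator. Let $A:L_p\to L_q$ be bounded, $1<p\le2\le q<\infty$, and let $\frac1\tau=\frac1p-\frac1q>0$. Let $V_1,V_2$ run over the multipliers of norm at most one from $L_2$ to $L_p$ and from $L_q$ to $L_2$, respectively. We prove that the metric entropy $\cE(A,\eps)$ satisfies
\[
2\sup_{V_1,V_2}\sum_j\log_+\frac{s_j(V_2AV_1)}{\eps}\ \le\ \cE(A,\eps)\ \le\ C\sup_{V_1,V_2}\sum_jF\Big(\frac{C\,s_j(V_2AV_1)}{\eps}\Big)
\]
for every $\eps>0$, cf.\ Theorem \ref{main}. Here $C=C(p,q)$, $F(s)\sim\log s$ at infinity and $F(s)\sim s^\tau\log\frac1s$ at zero. The left inequality is the classical volume estimate. The right one is new. It implies that
\[
e_k(A)\sim\omega_k\qquad\Longleftrightarrow\qquad\sup_{V_1,V_2}s_k(V_2AV_1)\sim\omega_k
\]
for $\omega_k=k^{-\alpha}(\log(k+1))^a$ with $\alpha>\frac1p-\frac1q$, and for more general sequences, cf.\ Theorem \ref{equiv}. The restriction on $\alpha$ is necessary. For Sobolev embeddings on bounded domains, where $\alpha=s/d$, it is just the condition of compactness.

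We then turn to an arbitrary positive definite operator $L$ with form domain $Q$. Let $0<\kappa<r$, $1<r<\infty$ and $q=2r/(r-1)$. We show that the number of negative eigenvalues of $L-V$ is at most $C\|V\|_r^\kappa$ for all $V\ge0$ {\em if and only if}
\[
e_k(\id:Q\to L_q)=O\big(k^{-1/(2\kappa)}\big).
\]
Two-sided entropy estimates are likewise equivalent to two-sided estimates of the largest number of bound states, cf.\ Theorem \ref{schr}. Read from entropy to spectrum, this shows that the right side of \eqref{gap} is the exact order of $\sup_{\|V\|_r\le1}N_\gamma(\beta V)$, cf.\ Theorem \ref{block}. Read in the other direction, it gives entropy estimates for magnetic Sobolev spaces that are uniform in the field, cf.\ Corollary \ref{dia}.

The proof selects weights that maximize a spectral sum. This develops an idea of D.~R.~Lewis \cite{Lew}, who maximized a determinant to find a good density for a subspace of $L_q$. J.~Bourgain, J.~Lindenstrauss and V.~Milman \cite{BLM} combined his density with the dual Sudakov inequality \cite{PT1} to estimate entropy. Our variational problem involves the whole spectrum of an operator, so one pair of weights controls the singular functions on all scales.

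\subsection*{Notation}

Scalars are complex, measures are $\sigma$-finite and Hilbert spaces are separable. Logarithms are natural. The closed unit ball of $X$ is $B_X$, and $q'$ is the exponent conjugate to $q$. We write $a\sim b$ if $a/b$ lies between two positive constants. The letters $c,C$ denote constants that may change between occurrences. We also use the following conventions.
\begin{itemize}
\item For $T:X\to Y$ let $M(T,\eps)$ be the least number of closed balls of radius $\eps$ in $Y$ that cover $T(B_X)$. The metric entropy and the entropy numbers are
\[
\cE(T,\eps)=\log M(T,\eps),\qquad e_k(T)=\inf\{\eps>0:\ M(T,\eps)\le2^{k-1}\}.
\]
\item The singular numbers of a bounded operator $B$ between Hilbert spaces are
\[
s_k(B)=\sup_{\dim E=k}\ \min_{x\in E,\,\|x\|=1}\|Bx\| ,
\]
with $s_k(B)=0$ if there is no such subspace $E$.
\item A function and the operator of multiplication by it have the same symbol.
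\end{itemize}

\section{Weighted singular numbers}\label{sec2}

Throughout Sections \ref{sec2} and \ref{sec3} we assume that $1<p\le2\le q<\infty$, $p<q$, and that $A:L_p(\Omega_1,\mu_1)\to L_q(\Omega_2,\mu_2)$ is a bounded linear operator. We put
\[
\frac1{r_1}=\frac1p-\frac12,\qquad\frac1{r_2}=\frac12-\frac1q,\qquad\frac1\tau=\frac1{r_1}+\frac1{r_2},\qquad p_1=p,\quad p_2=q'.
\]
Thus $2<r_i\le\infty$, $1<\tau<\infty$ and $\frac1{p_i}=\frac12+\frac1{r_i}$.

\subsection{Admissible weights}

Let $\cW_i$ be the set of nonnegative functions in the unit ball of $L_{r_i}(\mu_i)$, and let
\[
\mathcal B_i=\{V\varphi:\ V\in\cW_i,\ \|\varphi\|_2\le1\}.
\]
We need two properties of these sets. The first is obvious, and the second is H\"older's inequality together with its case of equality.
\begin{itemize}
\item[(W1)] If $r_i<\infty$, then $\{V^{r_i}:V\in\cW_i\}$ is convex. If $r_i=\infty$, then $\cW_i$ has a largest element.
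\item[(W2)] $\mathcal B_1$ is the unit ball of $L_p(\mu_1)$, and $\|h\|_q=\sup_{V\in\cW_2}\|Vh\|_2$.
\end{itemize}
For $V_i\in\cW_i$ the operator $V_2AV_1$ maps $L_2(\mu_1)$ to $L_2(\mu_2)$. Suprema over $V_1,V_2$ always refer to $\cW_1\times\cW_2$. We put
\[
\sigma_k(A)=\sup_{V_1,V_2}s_k(V_2AV_1).
\]
By (W2), $\sigma_1(A)=\|A\|$. Next we define
\[
G(s)=\begin{cases}s^\tau\log(e/s),&0<s\le1,\\ 1,&s\ge1,\end{cases}\qquad\qquad F(s)=\int_0^sG(t)\,\frac{dt}t .
\]
The function $F$ is increasing and of class $C^1$ on $(0,\infty)$, and $F(0)=0$. Explicitly,
\begin{equation}\label{F}
F(s)=s^\tau\Big(\frac1\tau\log\frac es+\frac1{\tau^2}\Big)\quad(s\le1),\qquad F(s)=F(1)+\log s\quad(s\ge1).
\end{equation}
In particular $G\le\tau F$. Finally, let
\[
D(A,\eps)=\sup_{V_1,V_2}\sum_j\log_+\frac{s_j(V_2AV_1)}\eps,\qquad\Phi(A,\eps)=\sup_{V_1,V_2}\sum_jF\Big(\frac{s_j(V_2AV_1)}\eps\Big).
\]

\subsection{A Schmidt representation with extremal weights}

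We write $a(f,g)=\int Af\,\overline g\,d\mu_2$. On finitely many test functions this form has a Schmidt representation in which the singular functions obey a pointwise identity.

\begin{Prop}\label{schmidt}
Let $S_i\subset\mathcal B_i$, $i=1,2$, be finite sets such that $a$ does not vanish identically on $S_1\times S_2$. Then there are numbers $s_1,\dots,s_n>0$, probability measures $\nu_i$ on $\Omega_i$, orthonormal systems $(u_{i,j})_{j=1}^n$ in $L_2(\nu_i)$ and maps $J_i:S_i\to L_{p_i}(\nu_i)$ with the following properties.

{\rm(a)} $\sum_jF(s_j)\le\Phi(A,1)$.

{\rm(b)} $\sum_jG(s_j)|u_{i,j}|^2=\sum_jG(s_j)$ holds $\nu_i$-almost everywhere, $i=1,2$.

{\rm(c)} $\|J_if\|_{L_{p_i}(\nu_i)}\le\sqrt2$ for $f\in S_i$, and for $f\in S_1$, $g\in S_2$
\[
a(f,g)=\sum_{j=1}^ns_j\,\langle J_1f,u_{1,j}\rangle_{\nu_1}\,\overline{\langle J_2g,u_{2,j}\rangle_{\nu_2}} .
\]
\end{Prop}

\bpr
{\em Step 1.} (Choice of the weights.) Write each $f\in S_i$ as $f=U_f\varphi_f$ with $U_f\in\cW_i$ and $\|\varphi_f\|_2\le1$. If $r=r_i<\infty$, define $\overline U$ by $\overline U^{\,r}=|S_i|^{-1}\sum_fU_f^r$. Let $\mathcal C_i$ consist of the weights $V$ given by
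\[
V^r=\frac12\,\overline U^{\,r}+\frac12\sum_{f\in S_i}\lambda_fU_f^r,\qquad\lambda_f\ge0,\quad\sum_f\lambda_f=1 .
\]
By (W1), $\mathcal C_i\subset\cW_i$. All elements of $S_i$ and $\mathcal C_i$ vanish where $\overline U=0$, and we ignore this set. Elsewhere
\begin{equation}\label{comp}
\tfrac12\le(V/\overline U)^r\le|S_i|,\qquad(U_f/\overline U)^r\le|S_i| .
\end{equation}
If $r_i=\infty$, let $\mathcal C_i$ consist of the largest element of $\cW_i$.

Every $V_i\in\mathcal C_i$ defines a Hilbert norm $\|f/V_i\|_2$ on the finite dimensional space $E_i=\mathrm{span}\,S_i$. Let $n$ be the rank of $a$ on $E_1\times E_2$. Let $s_j(V_1,V_2)$, $j\le n$, be the positive singular numbers of this form, in non-increasing order, with respect to the two norms. We have
\[
a(f,g)=\big\langle V_2AV_1(f/V_1),\,g/V_2\big\rangle .
\]
So they are the singular numbers of a compression of $V_2AV_1$, and $s_j(V_1,V_2)\le s_j(V_2AV_1)$. By \eqref{comp} they depend continuously on the parameters $\lambda_f$. Therefore $\sum_jF(s_j(V_1,V_2))$ attains its maximum on $\mathcal C_1\times\mathcal C_2$. We fix a maximizing pair $(V_1,V_2)$ and put $s_j=s_j(V_1,V_2)$. Then (a) holds.

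Choose orthonormal bases $(x_{i,j})_j$ of $E_i$ such that $a(x_{1,j},x_{2,j})=s_j$ for $j\le n$ and all other values $a(x_{1,j},x_{2,l})$ are zero. The functions $\psi_{i,j}=x_{i,j}/V_i$ are orthonormal in $L_2(\mu_i)$, and on $E_1\times E_2$
\begin{equation}\label{svd}
a(f,g)=\sum_{j=1}^ns_j\,\langle f/V_1,\psi_{1,j}\rangle_{\mu_1}\,\overline{\langle g/V_2,\psi_{2,j}\rangle_{\mu_2}} .
\end{equation}
We put
\[
K=\sum_{j=1}^nG(s_j),\qquad\varrho_i=\frac1K\sum_{j=1}^nG(s_j)|\psi_{i,j}|^2,\qquad d\nu_i=\varrho_i\,d\mu_i .
\]
Each $\nu_i$ is a probability measure.

{\em Step 2.} (The condition for a maximum.) We claim that
\begin{equation}\label{EL}
\|U_f/V_i\|_{L_{r_i}(\nu_i)}\le\sqrt2,\qquad f\in S_i .
\end{equation}
This is clear if $r_i=\infty$. By symmetry it suffices to treat $i=1$ and $r=r_1<\infty$. Let $U\in\mathcal C_1$ and $h=(U/V_1)^r-1$. The weights $V_1(1+th)^{1/r}$, $0\le t\le1$, belong to $\mathcal C_1$. By \eqref{comp} the functions $1+th$ are uniformly bounded above and away from zero. In the corresponding norm the basis $(x_{1,j})$ has the Gram matrix
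\[
P_{jl}(t)=\int\overline{\psi_{1,j}}\,\psi_{1,l}\,(1+th)^{-2/r}\,d\mu_1,\qquad P(0)=I .
\]
The squares of the positive singular numbers of $a$ are the eigenvalues of
\[
B(t)=S\,[P(t)^{-1}]_n\,S,\qquad S=\mathrm{diag}(s_1,\dots,s_n),
\]
where $[\,\cdot\,]_n$ is the upper left $n\times n$ corner. Hence $B(0)=S^2$ and
\[
B'_{jj}(0)=-s_j^2P'_{jj}(0)=\frac2r\,s_j^2\int|\psi_{1,j}|^2h\,d\mu_1 .
\]
Let $\Psi(\lambda)=F(\sqrt\lambda)$, so that $s^2\Psi'(s^2)=G(s)/2$. We use the identity $\frac d{dt}\tr\Psi(B)=\tr(\Psi'(B)B')$. It holds for polynomials, and extends to $\Psi$ by approximation in $C^1$ on a compact interval containing the spectra. The function $\tr\Psi(B(t))$ is maximal at $t=0$, so
\[
0\ \ge\ \sum_{j=1}^n\Psi'(s_j^2)B'_{jj}(0)\ =\ \frac Kr\int h\,d\nu_1 .
\]
Thus $\int(U/V_1)^r\,d\nu_1\le1$. For the weight $U$ with $\lambda_f=1$ we have $U^r\ge\frac12U_f^r$. Since $2^{1/r}\le\sqrt2$, this proves \eqref{EL}.

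{\em Step 3.} (Change of density.) On the set $\{\varrho_i>0\}$ we put
\[
u_{i,j}=\frac{\psi_{i,j}}{\sqrt{\varrho_i}},\qquad J_if=\frac f{V_i\sqrt{\varrho_i}}=\frac{U_f}{V_i}\cdot\frac{\varphi_f}{\sqrt{\varrho_i}} .
\]
Outside this set the functions $\psi_{i,j}$, $j\le n$, vanish. So the $u_{i,j}$ are orthonormal in $L_2(\nu_i)$, they satisfy (b), and \eqref{svd} becomes the identity in (c). The function $\varphi_f/\sqrt{\varrho_i}$ lies in the unit ball of $L_2(\nu_i)$. Now \eqref{EL} and H\"older's inequality give the norm estimate in (c).
\epr

\section{Entropy numbers of operators between Lebesgue spaces}\label{sec3}

We shall use the multiplicativity of coverings,
\begin{equation}\label{mult}
\cE(ST,\eps\delta)\le\cE(S,\eps)+\cE(T,\delta),
\end{equation}
and two facts about Hilbert spaces recalled in Appendix A. We begin with an ellipsoid whose axes obey a pointwise bound. Step 2 below uses the Gaussian shift argument from Talagrand's proof of the dual Sudakov inequality, cf.\ \cite[Section 3.3]{LT}.

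\begin{Lem}\label{gauss}
Let $2<r<\infty$ and $\frac1v=\frac12-\frac1r$. Let $u_1,\dots,u_n$ be orthonormal in $L_2(\nu)$, where $\nu$ is a probability measure. Suppose that $0<t_j\le1$, $K\ge1$ and
\[
\sum_{j=1}^nt_j^{\,r}\log(e/t_j)\,|u_j|^2\le K\qquad\nu\text{-almost everywhere}.
\]
Then the operator $T:\ell_2^n\to L_v(\nu)$, $Tx=\sum_jt_jx_ju_j$, satisfies $\cE(T,C)\le CK$, where $C$ depends only on $r$.
\end{Lem}

\bpr
{\em Step 1.} For $i\in\N_0$ let $I_i=\{j:e^{-i-1}<t_j\le e^{-i}\}$. For $x\in\C^n$ we define the functions
\[
\phi_i=\sum_{j\in I_i}x_ju_j,\qquad T_0x=\sum_ie^{-i}\phi_i,
\]
\[
W(x)^2=\sum_i|\phi_i|^2,\qquad Z(x)^2=\sum_i(i+1)e^{-ri}|\phi_i|^2 .
\]
The image of the unit ball under $T$ is contained in its image under $T_0$, so it suffices to consider $T_0$. We have $\int W(x)^2\,d\nu=|x|^2$. The assumption gives
\begin{equation}\label{var}
\sum_i(i+1)e^{-ri}\sum_{j\in I_i}|u_j|^2\le K_0:=e^rK .
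\end{equation}

We prove the pointwise inequality
\begin{equation}\label{point}
|T_0x|^v\le C\big(W^2+e^{Z^2/2}\big),\qquad W=W(x),\quad Z=Z(x).
\end{equation}
If $W\le1$, then $|T_0x|\le2$ and there is nothing to prove. Otherwise choose $l\in\N_0$ with $e^{lr/2}\le W<e^{(l+1)r/2}$. Since $r>2$,
\[
|T_0x|\le Z\sum_{i\le l}\frac{e^{i(r/2-1)}}{\sqrt{i+1}}+W\sum_{i>l}e^{-i}\le C\,W^{1-2/r}\Big(\frac Z{\sqrt{l+1}}+1\Big).
\]
Note that $v(1-2/r)=2$. If $Z^2\le4r(l+1)$, we get $|T_0x|^v\le CW^2$. In the opposite case $W^2<e^{(l+1)r}<e^{Z^2/4}$, and so
\[
|T_0x|^v\le Ce^{Z^2/4}(1+Z)^v\le Ce^{Z^2/2}.
\]
This proves \eqref{point}.

{\em Step 2.} Let $\xi$ be a random vector in $\C^n$ with density $\pi^{-n}e^{-|z|^2}$, and let $\mathbb P$ be its distribution. Fix a point of the measure space at which \eqref{var} holds. There $Z(\xi)^2$ is a sum of independent exponential variables, whose means $m_i$ satisfy $\sum m_i\le K_0$. Hence
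\[
\mathbb E\exp\frac{Z(\xi)^2}{2K_0}=\prod_i\Big(1-\frac{m_i}{2K_0}\Big)^{-1}\le2 .
\]
By the theorem of Fubini and Markov's inequality the set
\[
\mathcal K=\Big\{z\in\C^n:\ \int\exp\frac{Z(z)^2}{2K_0}\,d\nu\le4\Big\}
\]
has measure $\mathbb P(\mathcal K)\ge\frac12$. It is convex and symmetric, because $Z$ is pointwise a seminorm. By the symmetry, for $|x|\le1$,
\[
\mathbb P\big(\sqrt{K_0}\,x+\mathcal K\big)=e^{-K_0|x|^2}\int_{\mathcal K}\cosh\big(2\sqrt{K_0}\,\mathrm{Re}\langle x,z\rangle\big)\,d\mathbb P(z)\ge\tfrac12e^{-K_0}.
\]

Take a maximal family of points $x^{(l)}$ of the unit ball for which the sets $\sqrt{K_0}\,x^{(l)}+\mathcal K$ are pairwise disjoint. It has at most $2e^{K_0}$ elements. By maximality, for every $x$ in the unit ball there is $l$ with $\sqrt{K_0}\,(x-x^{(l)})\in2\mathcal K$. The vector $y=\frac12(x-x^{(l)})$ then satisfies
\[
\int W(y)^2\,d\nu\le1,\qquad\int e^{Z(y)^2/2}\,d\nu\le4 .
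\]
Integrating \eqref{point} we obtain $\|T_0x-T_0x^{(l)}\|_v\le C$. The lemma follows.
\epr

We can now prove the main inequality.

\begin{T}\label{main}
Let $1<p\le2\le q<\infty$ and $p<q$. There is a constant $C\ge1$, depending only on $p$ and $q$, such that for every bounded operator $A:L_p(\mu_1)\to L_q(\mu_2)$ and every $\eps>0$
\begin{equation}\label{mainineq}
2D(A,\eps)\le\cE(A,\eps)\qquad\text{and}\qquad\cE(A,C\eps)\le C\,\Phi(A,\eps).
\end{equation}
\end{T}

\bpr
{\em Step 1.} The multipliers $V_1:L_2\to L_p$ and $V_2:L_q\to L_2$ are contractions, so $\cE(V_2AV_1,\eps)\le\cE(A,\eps)$. The first inequality therefore follows from Lemma \ref{vol}(a).

In the second inequality we may assume that $\eps=1$ and $\Phi:=\Phi(A,1)<\infty$. If $\Phi<1$, then $F(\|A\|)<1$. By \eqref{F} this gives $\|A\|<e$, hence $\cE(A,e)=0$. So we assume that $\Phi\ge1$.

{\em Step 2.} Let $s_j$, $\nu_i$, $u_{i,j}$ be any data with the properties (a) and (b) of Proposition \ref{schmidt}. We show that the operator
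\[
\widetilde A:L_p(\nu_1)\to L_q(\nu_2),\qquad\widetilde Ah=\sum_{j=1}^ns_j\langle h,u_{1,j}\rangle_{\nu_1}u_{2,j},
\]
satisfies
\begin{equation}\label{model}
\cE(\widetilde A,C_1)\le C_1\Phi,\qquad C_1=C_1(p,q).
\end{equation}
We put $t_{i,j}=\min(s_j,1)^{\tau/r_i}$ and define
\[
T_i:\ell_2^n\to L_{p_i'}(\nu_i),\qquad T_ix=\sum_jt_{i,j}x_ju_{i,j}.
\]
Let $\Sigma$ be the diagonal operator in $\ell_2^n$ with entries $\max(s_j,1)$. Since $\tau/r_1+\tau/r_2=1$, we have the factorization
\[
\widetilde A:\quad L_p(\nu_1)\ \xrightarrow{\ T_1^*\ }\ \ell_2^n\ \xrightarrow{\ \Sigma\ }\ \ell_2^n\ \xrightarrow{\ T_2\ }\ L_q(\nu_2).
\]
If $r_i<\infty$, then $t_{i,j}^{\,r_i}\log(e/t_{i,j})\le G(s_j)$, because $\tau/r_i\le1$. Moreover $\sum_jG(s_j)\le\tau\Phi$ by (a). In view of (b), Lemma \ref{gauss} applies with $K=\tau\Phi$ and gives $\cE(T_i,C)\le C\Phi$. If $r_i=\infty$, then $T_i$ is an isometry into $L_2(\nu_i)$ and the same estimate is trivial. By Theorem \ref{dual} we also have $\cE(T_1^*,C)\le C\Phi$. Finally Lemma \ref{vol}(b), \eqref{F} and (a) yield
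\[
\cE(\Sigma,\sqrt2)\le2\sum_{s_j>1}\log(3s_j)\le C\Phi .
\]
Now \eqref{model} follows from \eqref{mult}.

{\em Step 3.} Let $R=4C_1$. Let $S_1$ be a finite subset of the unit ball of $L_p(\mu_1)$, with at least two elements, such that $\|Af-Af'\|_q>R$ for distinct $f,f'\in S_1$. By (W2), for each such pair there is $g\in\mathcal B_2$ with $|a(f,g)-a(f',g)|>R$. We collect these functions in a finite set $S_2$ and apply Proposition \ref{schmidt}. By its part (c),
\[
R<\big|\big\langle\widetilde AJ_1f-\widetilde AJ_1f',\,J_2g\big\rangle_{\nu_2}\big|\le\sqrt2\,\big\|\widetilde AJ_1f-\widetilde AJ_1f'\big\|_{L_q(\nu_2)} .
\]
Thus the points $J_1f/\sqrt2$ lie in the unit ball of $L_p(\nu_1)$, and their images under $\widetilde A$ have mutual distances greater than $2C_1$. By \eqref{model}, $\log|S_1|\le C_1\Phi$.

This bound does not depend on $S_1$. Hence there is a maximal set $S_1$ with the separation property, possibly a single point. The closed balls of radius $R$ centred at the points $Af$, $f\in S_1$, cover $A(B_{L_p})$. So $\cE(A,4C_1)\le C_1\Phi$.
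\epr

Under a growth condition the two sides of \eqref{mainineq} have the same order. We obtain an extension of Mityagin's formula for ellipsoids.

\begin{Cor}\label{formula}
Suppose that for some $\kappa<\tau$ and $\eps_0>0$ we have
\[
D(A,\eps/t)\le c\,t^\kappa D(A,\eps)<\infty,\qquad t\ge1,\quad0<\eps\le\eps_0 .
\]
Then $\cE(A,\eps)\sim D(A,\eps)$ for $0<\eps\le\eps_0$.
\end{Cor}

\bpr
By \eqref{F}, $F(s)\le C\sum_{i\ge1}i\,e^{-i\tau}\log_+(e^is)$ for all $s>0$. Therefore
\[
\cE(A,\eps)\le C\,\Phi(A,\eps/C)\le C'\sum_{i\ge1}i\,e^{-i\tau}D(A,e^{-i}\eps/C)\le C''D(A,\eps).
\]
The opposite estimate is contained in \eqref{mainineq}.
\epr

We call a positive non-increasing sequence $\omega=(\omega_k)$ {\em $\tau$-regular} if there are $b\ge\alpha>1/\tau$ and $c\ge1$ such that
\begin{equation}\label{reg}
c^{-1}(k/l)^b\le\omega_l/\omega_k\le c\,(k/l)^\alpha,\qquad1\le k\le l .
\end{equation}
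Conditions of this form were used for diagonal operators by Th.~K\"uhn \cite{Ku}. The sequence $k^{-\alpha}(\log(k+1))^a$, $\alpha>1/\tau$, $a\in\R$, is equivalent to a $\tau$-regular one.

\begin{T}\label{equiv}
Let $p,q,A$ be as in Theorem \ref{main}, let $\frac1\tau=\frac1p-\frac1q$, and let $\omega$ be $\tau$-regular.

{\rm(a)} We have $\sigma_k(A)\le\sqrt2\,e_k(A)$ for all $k$, and
\begin{equation}\label{conv}
\sup_k\frac{e_k(A)}{\omega_k}\le C\,\sup_k\frac{\sigma_k(A)}{\omega_k},
\end{equation}
where $C$ depends only on $p$, $q$ and the constants in \eqref{reg}.

{\rm(b)} $e_k(A)\sim\omega_k$ if and only if $\sigma_k(A)\sim\omega_k$.
\end{T}

\bpr
We omit $A$ from the notation.

{\em Step 1.} If $\eps>e_k$, then \eqref{mainineq} gives $2k\log_+(\sigma_k/\eps)\le(k-1)\log2$. Thus $\sigma_k\le\sqrt2\,e_k$.

To prove \eqref{conv} we may assume that $\sigma_j\le\omega_j$ for all $j$. By \eqref{reg},
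\[
\omega_j/\omega_k\le w(j/k),\qquad w(x)=c\max(x^{-b},x^{-\alpha}).
\]
For each $\lambda>0$ the function $F(\lambda w(x))$ is decreasing. It is integrable on $(0,\infty)$, by \eqref{F} and $\alpha\tau>1$. Hence
\[
\Phi(\omega_k)\le\sum_jF(w(j/k))\le k\int_0^\infty F(w(x))\,dx .
\]
By Theorem \ref{main} there is an integer $M$ such that $e_{Mk}\le C\omega_k$ for all $k$. Together with $e_1\le\sigma_1\le\omega_1$ and the left inequality in \eqref{reg}, this proves (a).

{\em Step 2.} In (b) only one assertion does not follow from (a), namely that $e_k\sim\omega_k$ implies $\sigma_k\ge c\,\omega_k$. After multiplying $A$ by a constant we have $\sigma_j\le\omega_j$ and $e_j\ge\delta\omega_j$ for all $j$, with some $\delta>0$. Let $C$ be the constant of Theorem \ref{main}, let $\lambda=2C/\delta$ and $\eps_k=\omega_k/\lambda$. Then $C\eps_k<e_k$. So there is $c_0>0$ such that, for $k\ge2$,
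\begin{equation}\label{low}
c_0k\le\Phi(\eps_k)\le\sum_jF(\sigma_j/\eps_k).
\end{equation}
Choose an integer $M\ge2$ such that the integral of $F(\lambda w(x))$ over $(0,1/M)\cup(M,\infty)$ is at most $c_0/2$. Let $l\in\N$ and $k=Ml$. In \eqref{low} the terms with $j\le l$ or $j>Mk$ add up to at most $c_0k/2$. There are fewer than $Mk$ other terms, and none exceeds $F(\sigma_l/\eps_k)$. Hence $F(\sigma_l/\eps_k)\ge c_0/(2M)$. Consequently $\sigma_l\ge c\,\omega_{Ml}\ge c'\omega_l$.
\epr

The next proposition shows that the hypotheses are needed. We use Sch\"utt's theorem \cite{Sch}. It states that $\id_n:\ell_p^n\to\ell_q^n$ satisfies
\begin{equation}\label{schuett}
e_k(\id_n)\sim\Big(\frac{\log(1+n/k)}k\Big)^{1/\tau},\qquad\log_2(2n)\le k\le n .
\end{equation}

\begin{Prop}\label{sharp}
{\rm(a)} The embedding $\id:\ell_p\to\ell_q$ is not compact, but $\sigma_k(\id)\le k^{-1/\tau}$.

{\rm(b)} Let $\omega_k>0$ and let $k^{1/\tau}\omega_k$ be non-increasing. If \eqref{conv} holds for all $\id_n$ with one constant, then the right inequality in \eqref{reg} holds with some $\alpha>1/\tau$.

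{\rm(c)} For $p=2$ and $q=\infty$ the estimate \eqref{conv} fails for $\omega_k=k^{-\alpha}$, whatever $\alpha>\frac12$.
\end{Prop}

\bpr
(a) The operator $V_2\,\id\,V_1$ is diagonal, and its singular numbers satisfy $\sum_js_j^\tau\le1$ by H\"older's inequality.

(b) Put $\theta_k=k^{1/\tau}\omega_k$. By (a), $\sup_j\sigma_j(\id_n)/\omega_j\le1/\theta_n$. Take $n=Mk$ with an integer $M$. For $k\ge k_0(M)$, \eqref{conv} and \eqref{schuett} give
\[
\theta_{Mk}\le C\,(\log(1+M))^{-1/\tau}\,\theta_k ,
\]
with $C$ independent of $M$. Fix $M\ge2$ such that the factor in front of $\theta_k$ is at most $\frac12$. Iteration and monotonicity give the assertion with $\alpha=\frac1\tau+\frac{\log2}{\log M}$.

(c) Let $A:\ell_2^n\to\ell_\infty$ be an isometric embedding. Then $e_n(A)\ge c>0$. If $\|V\|_2\le1$, then the Hilbert--Schmidt norm of $VA$ is at most one. So $\sigma_k(A)\le k^{-1/2}$, and $\sigma_k(A)=0$ for $k>n$. Thus \eqref{conv} would imply $n^\alpha\le Cn^{\alpha-1/2}$ for all $n$.
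\epr

\begin{Rem}\label{rem1}{\rm
1) The inequality $\sum_js_j^\tau\le1$ and the concavity of $x\log(e+1/x)$ give
\[
\Phi(\id_n,\eps)\le C\eps^{-\tau}\log(e+n\eps^\tau).
\]
So Theorem \ref{main} reproduces the upper estimate in \eqref{schuett}, with its logarithm. The logarithm in $F$ cannot be omitted near zero. Without it, $\cE(\id_n,\eps)$ would be bounded independently of $n$.

2) Let $A$ be compact and let $V_2AV_1=U|V_2AV_1|$ be the polar decomposition. The operator $B=V_1U^*V_2:L_q\to L_p$ is a contraction. The nonzero eigenvalues of $BA$ are the nonzero singular numbers of $V_2AV_1$. Therefore
\[
\sigma_k(A)\le\sup_{\|B:L_q\to L_p\|\le1}|\lambda_k(BA)|\le\sqrt2\,e_k(A),
\]
where the second step is the Carl inequality. In this sense Theorem \ref{equiv} is its converse. Moreover $\sigma_k(A)$ is dominated by every sequence of $s$-numbers of $A$ in the sense of Pietsch \cite{Pie}. Hence \eqref{conv} holds with the Weyl, Bernstein or Hilbert numbers in place of $\sigma_k$.

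3) The proofs of Theorems \ref{main} and \ref{equiv} use nothing about $L_p(\mu_1)$, $L_q(\mu_2)$ and $\cW_i$ beyond (W1) and (W2). So both theorems hold for any two normed function spaces and two families of weights that have these properties. The constants depend only on $r_1$, $r_2$ and, in Theorem \ref{equiv}, on \eqref{reg}.
}\end{Rem}

\section{Bound states of Schr\"odinger type operators}

\subsection{The Birman--Schwinger principle and the converse estimate}

Let $1<r<\infty$ and $q=2r/(r-1)$. Let $Q$ be a Hilbert space and let $T:Q\to L_q(\mu)$ be bounded. For $0\le V\in L_r(\mu)$ we denote by $N(V)$ the supremum of the dimensions of the subspaces of $Q$ on which
\[
\|u\|_Q^2-\int V|Tu|^2\,d\mu<0,\qquad u\ne0 .
\]
In the main example $L$ is a positive definite self-adjoint operator in a closed subspace of $L_2(\mu)$. The space $Q$ is its form domain, normed by $\|L^{1/2}u\|_2$, and $T$ is the embedding. The potential $V$ is the sum of a bounded function and a function of small $L_r$-norm, so its relative form bound is zero. By the variational principle $N(V)$ is the dimension of the negative spectral subspace of $L-V$. If it is finite, it is the number of negative eigenvalues, counted with multiplicity. No positivity or locality of $L$ is assumed.

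We identify $Q$ with an $L_2$-space and apply Section \ref{sec3} with $p=2$ and $\tau=r_2=2r$. The Birman--Schwinger principle reads
\[
N(\beta V)=\#\{k:\ s_k(V^{1/2}T)>\beta^{-1/2}\}.
\]
The functions $V^{1/2}$ with $\|V\|_r\le1$ are exactly the elements of $\cW_2$. Therefore
\begin{equation}\label{BS}
N^*(\beta):=\sup_{V\ge0,\ \|V\|_r\le1}N(\beta V)=\#\{k:\ \sigma_k(T)>\beta^{-1/2}\}.
\end{equation}

\begin{T}\label{schr}
Let $r$, $q$ and $T:Q\to L_q(\mu)$ be as above.

{\rm(a)} Let $\omega$ be $2r$-regular and let $\Lambda(\beta)=\#\{k:\omega_k>\beta^{-1/2}\}$. Then
\[
e_k(T)\sim\omega_k\qquad\Longleftrightarrow\qquad N^*(\beta)\sim\Lambda(\beta)\quad\text{for large }\beta .
\]
If this holds and $0<\eta(\beta)\to0$ as $\beta\to\infty$, then there is a single potential $V\ge0$, $\|V\|_r\le1$, such that
\begin{equation}\label{single}
\limsup_{\beta\to\infty}\frac{N(\beta V)}{\eta(\beta)\Lambda(\beta)}=\infty .
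\end{equation}

{\rm(b)} For $0<\kappa<r$ the following statements are equivalent:
\begin{itemize}
\item[{\rm(i)}] $e_k(T)\le C_1k^{-1/(2\kappa)}$ for all $k$;
\item[{\rm(ii)}] $N(V)\le C_2\|V\|_r^\kappa$ for all $0\le V\in L_r(\mu)$;
\item[{\rm(iii)}] $N(\beta V)=O(\beta^\kappa)$ as $\beta\to\infty$, for each $0\le V\in L_r(\mu)$.
\end{itemize}
The best constants satisfy $C_2\sim C_1^{2\kappa}$, with constants depending only on $r$ and $\kappa$.
\end{T}

\bpr
{\em Step 1.} By \eqref{reg} we have $\Lambda(t\beta)\sim\Lambda(\beta)$ for each fixed $t>0$ and large $\beta$. So by \eqref{BS}, $\sigma_k(T)\sim\omega_k$ implies $N^*\sim\Lambda$.

Conversely, let $M^{-1}\Lambda\le N^*\le M\Lambda$ for large $\beta$, with $M\in\N$. For large $k$ the choice $\beta=\omega_k^{-2}$ gives $\sigma_{Mk}(T)\le\omega_k$. The choice $\beta=4\omega_{Mk}^{-2}$ gives $\sigma_k(T)>\omega_{Mk}/2$. Hence $\sigma_k(T)\sim\omega_k$ by \eqref{reg}. The equivalence in (a) now follows from Theorem \ref{equiv}(b).

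{\em Step 2.} For each $i\in\N$ there is $c_i>0$ such that $N^*(2^{-i}\beta)\ge c_i\Lambda(\beta)$ for large $\beta$. Choose $\beta_i\ge i$ in this range with $\eta(\beta_i)\le c_i/i$. Choose $V_i\ge0$, $\|V_i\|_r\le1$, with $N(2^{-i}\beta_iV_i)=N^*(2^{-i}\beta_i)$. The potential $V=\sum_i2^{-i}V_i$ satisfies
\[
N(\beta_iV)\ge N(2^{-i}\beta_iV_i)\ge i\,\eta(\beta_i)\Lambda(\beta_i).
\]
This proves \eqref{single}.

{\em Step 3.} By \eqref{BS} the best constant in (ii) equals $\sup_kk\,\sigma_k(T)^{2\kappa}$. The sequence $k^{-1/(2\kappa)}$ is $2r$-regular, since $\kappa<r$. So Theorem \ref{equiv}(a) gives the equivalence of (i) and (ii), and the relation between the constants.

Clearly (ii) implies (iii). Suppose that (ii) fails. Then there are $\beta_i>0$ and $V_i\ge0$, $\|V_i\|_r\le1$, with $N(\beta_iV_i)>i(2^i\beta_i)^\kappa$. Necessarily $\beta_i\ge\|T\|^{-2}$, so $2^i\beta_i\to\infty$. For $V=\sum_i2^{-i}V_i$ we have $N(2^i\beta_iV)>i(2^i\beta_i)^\kappa$. Thus (iii) fails.
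\epr

The implication from (ii) to (i) carries results of spectral theory over to entropy numbers. We illustrate this with a theorem of G.~Rozenblum \cite{Roz}, in the form given by R.~L.~Frank \cite[Theorem 2.2]{Fr}. Let $L$ and $\widetilde L$ be nonnegative self-adjoint operators in $L_2(\mu)$ such that
\begin{equation}\label{dom}
|e^{-t\widetilde L}f|\le e^{-tL}|f|,\qquad t>0,\quad f\in L_2(\mu).
\end{equation}
Let $V\ge0$ have form bound zero relative to $L$. Suppose that $L-\beta V$ has at most $c\beta^\kappa$ negative eigenvalues for every $\beta>0$. Then the same is true of $\widetilde L-\beta V$, with $c$ replaced by $c\,(e/\kappa)^\kappa\,\Gamma(\kappa+1)$.

\begin{Cor}\label{dia}
Let $L$, $\widetilde L$ be positive definite operators that satisfy \eqref{dom}, with form domains $Q$, $\widetilde Q$. Let $2<q<\infty$ and $\alpha>\frac12-\frac1q$. If $Q\hookrightarrow L_q(\mu)$ and $e_k(\id:Q\to L_q)\le C_0k^{-\alpha}$ for all $k$, then $\widetilde Q\hookrightarrow L_q(\mu)$ and
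\[
e_k(\id:\widetilde Q\to L_q)\le C(q,\alpha)\,C_0\,k^{-\alpha},\qquad k\in\N .
\]
\end{Cor}

\bpr
Let $r=q/(q-2)$ and $\kappa=1/(2\alpha)<r$. By Theorem \ref{schr}(b) and the result just quoted, $\widetilde L-V$ has at most $CC_0^{2\kappa}\|V\|_r^\kappa$ negative eigenvalues. In particular $\widetilde L-V\ge0$ whenever $\|V\|_r$ is small enough. This means that $\widetilde Q\hookrightarrow L_q(\mu)$. It remains to apply Theorem \ref{schr}(b) to $\widetilde Q$.
\epr

By the diamagnetic inequality the corollary applies to $L=\Id-\Delta+W$ and $\widetilde L=\Id+(-i\nabla-\mathbf a)^2+W$. The operators act on any open set with Dirichlet conditions, and $0\le W\in L_1^{\rm loc}$. The constant does not depend on the real vector potential $\mathbf a\in L_2^{\rm loc}$.

\subsection{The negative spectrum for block-radial potentials}

Let $\gamma=(\gamma_1,\dots,\gamma_m)$ and $n_\gamma$ be as in the Introduction, with $d=\gamma_1+\dots+\gamma_m$. For a space $E$ of functions on $\R^d$, $R_\gamma E$ denotes the subspace invariant under $SO(\gamma_1)\times\dots\times SO(\gamma_m)$. Fix $\theta>0$. For $0\le V\in R_\gamma L_r(\R^d)$ let $N_\gamma(\beta V)$ be the number of negative eigenvalues of
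\[
(\theta\,\Id-\Delta)^{s/2}-\beta V\qquad\text{in }R_\gamma L_2(\R^d),
\]
counted with multiplicity. We use the following case of \cite[Theorem 2]{DS}. If $2<q<\infty$ and $\frac s2>d(\frac12-\frac1q)$, then for $k\ge2$
\begin{equation}\label{DSe}
e_k\big(\id:R_\gamma H^{s/2}_2(\R^d)\to R_\gamma L_q(\R^d)\big)\sim\big(k^{-\gamma_1}(\log k)^{(n_\gamma-1)(\gamma_1-1)}\big)^{\frac12-\frac1q}.
\end{equation}

\begin{T}\label{block}
Let $2\le\gamma_1\le\dots\le\gamma_m$, $1<r<\infty$ and $s>d/r$. We put
\[
\Lambda_\gamma(\beta)=\beta^{r/\gamma_1}(\log\beta)^{(n_\gamma-1)(\gamma_1-1)/\gamma_1}.
\]
All potentials below are nonnegative and block-radial, and $\beta\to\infty$.

{\rm(a)} $\sup_{\|V\|_r\le1}N_\gamma(\beta V)\sim\Lambda_\gamma(\beta)$.

{\rm(b)} If $V$ is bounded and has compact support, then $N_\gamma(\beta V)=O(\beta^{m/s})$.

{\rm(c)} Every $V\in L_r(\R^d)$ satisfies $N_\gamma(\beta V)=o(\Lambda_\gamma(\beta))$. For any positive function $\eta(\beta)\to0$ there is $V\in L_r(\R^d)$ for which $N_\gamma(\beta V)$ is not $O(\eta(\beta)\Lambda_\gamma(\beta))$.
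\end{T}

\bpr
{\em Step 1.} We take $Q=R_\gamma H^{s/2}_2(\R^d)$ with the form norm, $q=2r/(r-1)$, and the embedding $T:Q\to L_q(\R^d)$. Averaging over the group is a projection of norm one in every $L_v(\R^d)$. So \eqref{DSe} also gives the order of $e_k(T)$. The average of an arbitrary potential defines the same form on $Q$ as the potential itself. So the supremum in (a) equals $N^*(\beta)$.

The power exponent in \eqref{DSe} is $\gamma_1/(2r)>1/(2r)$. Hence the right side of \eqref{DSe} is equivalent to a $2r$-regular sequence, whose counting function is equivalent to $\Lambda_\gamma$. Theorem \ref{schr}(a) gives (a). After averaging the potential in \eqref{single}, it also gives the second assertion of (c).

{\em Step 2.} Inverse stereographic projection in each block identifies $\R^d$ equivariantly with an open subset of $\mathbb S=S^{\gamma_1}\times\dots\times S^{\gamma_m}$. Let $V$ be as in (b), and let $\chi$ be a block-radial test function equal to one on its support. The map $u\mapsto\chi u$ is bounded from $Q$ into the invariant subspace of $H^{s/2}_2(\mathbb S)$, and
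\[
\|V^{1/2}u\|_2\le C\|\chi u\|_{L_2(\mathbb S)}.
\]
The products of zonal spherical harmonics, one for each multi-degree $l\in\N_0^m$, form an orthogonal basis of the invariant functions on $\mathbb S$. Their Laplace eigenvalues are $\sum_il_i(l_i+\gamma_i-1)\sim|l|^2$. Therefore $s_k(V^{1/2}T)\le Ck^{-s/(2m)}$, which proves (b).

{\em Step 3.} Given $V\in L_r$ and $\delta>0$, write $V=V'+V''$, where $V'$ is as in (b), $V''\ge0$ and $\|V''\|_r\le\delta$. By the variational principle
\[
N_\gamma(\beta V)\le N_\gamma(2\beta V')+N_\gamma(2\beta V'')\le O(\beta^{m/s})+C\Lambda_\gamma(2\delta\beta)
\]
for large $\beta$. We have $m/s<mr/d\le r/\gamma_1$. Thus $\limsup N_\gamma(\beta V)/\Lambda_\gamma(\beta)\le C\delta^{r/\gamma_1}$, and we let $\delta\to0$.
\epr

\begin{Rem}{\rm
1) Theorem \ref{block} accounts for the gap in \eqref{gap}. The upper bound is the exact order over the unit ball of $L_r$. The lower bound is the exact order for the bounded, compactly supported potentials to which \cite[Theorem 3]{DS} applies. So neither side can be improved. This also shows that the supremum over potentials in Theorem \ref{schr} is essential.

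2) Theorem \ref{schr}(b) fails at $\kappa=r$. For $L=\Id-\Delta$ in $\R^d$, $d\ge3$, and $r=d/2$, statement (ii) follows from the Cwikel--Lieb--Rozenblum inequality. The embedding $H^1_2\hookrightarrow L_{2d/(d-2)}$, however, is not compact.

3) By part 3) of Remark \ref{rem1}, the space $L_r(\mu)$ in Theorem \ref{schr} may be replaced by any Banach function space $P$ that is $r$-convex with constant one. An example is the amalgam space $\ell_a(L_b)$ with $a,b\ge r$. The norm of $L_q$ is then replaced by $\sup_{\|V\|_P\le1}(\int|V||h|^2\,d\mu)^{1/2}$.
}\end{Rem}

\appendix
\section{Coverings in Hilbert spaces}

The first fact is the classical volume estimate for ellipsoids, cf.\ \cite{Mit,GKS}. We include the proof for the form used above.

\begin{Lem}\label{vol}
{\rm(a)} A bounded operator $B$ between Hilbert spaces satisfies
\[
\cE(B,\eps)\ge2\sum_j\log_+\big(s_j(B)/\eps\big).
\]

{\rm(b)} A diagonal operator $\Sigma$ in $\ell_2^n$ with entries $d_j\ge1$ satisfies
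\[
\cE(\Sigma,\sqrt2)\le2\sum_{d_j>1}\log(3d_j).
\]
\end{Lem}

\bpr
(a) Any finite number of the $s_j(B)$ can be approximated from below by the singular numbers of a restriction of $B$ to a finite dimensional subspace. So we may assume that the domain has finite dimension. Suppose that $s_k(B)>\eps$, and project a covering onto the span of the first $k$ left singular vectors. Comparing volumes in $\C^k$ we get $M(B,\eps)\ge\prod_{j\le k}(s_j(B)/\eps)^2$.

(b) The image of the unit ball lies in the product of two sets. One is the unit ball in the coordinates with $d_j=1$. The other is the ellipsoid $E$ with semi-axes $d_j>1$. Take a maximal subset of $E$ with mutual distances greater than one. The balls of radius $\frac12$ around its points are disjoint and contained in $\frac32E$. So it has at most $\prod_{d_j>1}(3d_j)^2$ elements. The balls of radius $\sqrt2$ around these points cover the product.
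\epr

The second fact is the duality theorem of S.~Artstein, V.~Milman and S.~J.~Szarek, written in terms of operators. Complex spaces are regarded as real ones when it is applied. It is needed only for $p<2$, so Section 4 does not depend on it.

\begin{T}[{\cite[Theorem 1]{AMS}}]\label{dual}
There are absolute constants $a,b>0$ such that
\[
\cE(T^*,a\eps)\le b\,\cE(T,\eps)
\]
for every $\eps>0$ and every operator $T$ from a finite dimensional Hilbert space into a Banach space.
\end{T}

\begin{thebibliography}{99}

\bibitem{AMS} S.~Artstein, V.~Milman, S.~J.~Szarek, Duality of metric entropy, Ann. of Math. 159 (2004), 1313--1328.

\bibitem{BLM} J.~Bourgain, J.~Lindenstrauss, V.~Milman, Approximation of zonoids by zonotopes, Acta Math. 162 (1989), 73--141.

\bibitem{Carl} B.~Carl, Entropy numbers, $s$-numbers, and eigenvalue problems, J. Funct. Anal. 41 (1981), 290--306.

\bibitem{CT} B.~Carl, H.~Triebel, Inequalities between eigenvalues, entropy numbers, and related quantities of compact operators in Banach spaces, Math. Ann. 251 (1980), 129--133.

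\bibitem{DS} A.~Dota, L.~Skrzypczak, Some properties of block-radial functions and Schr\"odinger type operators with block-radial potentials, arXiv:1809.00833.

\bibitem{ET} D.~E.~Edmunds, H.~Triebel, Function Spaces, Entropy Numbers, Differential Operators, Cambridge University Press, 1996.

\bibitem{Fr} R.~L.~Frank, Remarks on eigenvalue estimates and semigroup domination, arXiv:0903.0561.

\bibitem{FLS} R.~L.~Frank, E.~H.~Lieb, R.~Seiringer, Equivalence of Sobolev inequalities and Lieb--Thirring inequalities, arXiv:0909.5449.

\bibitem{GKS} Y.~Gordon, H.~K\"onig, C.~Sch\"utt, Geometric and probabilistic estimates for entropy and approximation numbers of operators, J. Approx. Theory 49 (1987), 219--239.

\bibitem{HT} D.~Haroske, H.~Triebel, Entropy numbers in weighted function spaces and eigenvalue distributions of some degenerate pseudodifferential operators I, II, Math. Nachr. 167 (1994), 131--156; 168 (1994), 109--137.

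\bibitem{Ku} Th.~K\"uhn, Entropy numbers of general diagonal operators, Rev. Mat. Complut. 18 (2005), 479--491.

\bibitem{LT} M.~Ledoux, M.~Talagrand, Probability in Banach Spaces, Springer, 1991.

\bibitem{LS} D.~Levin, M.~Solomyak, The Rozenblum--Lieb--Cwikel inequality for Markov generators, J. Anal. Math. 71 (1997), 173--193.

\bibitem{Lew} D.~R.~Lewis, Finite dimensional subspaces of $L_p$, Studia Math. 63 (1978), 207--212.

\bibitem{MP} V.~D.~Milman, G.~Pisier, Gaussian processes and mixed volumes, Ann. Probab. 15 (1987), 292--304.

\bibitem{Mit} B.~S.~Mityagin, Approximate dimension and bases in nuclear spaces, Russian Math. Surveys 16 (1961), no.~4, 59--127.

\bibitem{PT1} A.~Pajor, N.~Tomczak-Jaegermann, Subspaces of small codimension of finite-dimensional Banach spaces, Proc. Amer. Math. Soc. 97 (1986), 637--642.

\bibitem{PT2} A.~Pajor, N.~Tomczak-Jaegermann, Volume ratio and other $s$-numbers of operators related to local properties of Banach spaces, J. Funct. Anal. 87 (1989), 273--293.

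\bibitem{Pie} A.~Pietsch, Eigenvalues and $s$-Numbers, Cambridge University Press, 1987.

\bibitem{Pis} G.~Pisier, The Volume of Convex Bodies and Banach Space Geometry, Cambridge University Press, 1989.

\bibitem{Roz} G.~Rozenblum, Domination of semigroups and estimates for eigenvalues, St. Petersburg Math. J. 12 (2001), 831--845.

\bibitem{Sch} C.~Sch\"utt, Entropy numbers of diagonal operators between symmetric Banach spaces, J. Approx. Theory 40 (1984), 121--128.

\bibitem{Tak} R.~Takhanov, Non-asymptotic spectral bounds on the $\eps$-entropy of kernel classes, arXiv:2204.04512.

\bibitem{Ul} M.~Ullrich, On bounds between all $s$-numbers and widths of convex sets, arXiv:2608.05024.

\end{thebibliography}

\end{document}
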